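\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of the quantitative Talenti comparison\\ with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quantitative Talenti comparison for the Robin problem due to Amato, Barbato, Cito, Masiello and Paoli, in which the gap between Lorentz norms controls the square of the asymmetry of the domain. The level set inequality is integrated once, against a truncated weight, and the remainder is estimated by a convexity inequality valid for every subset of the domain. Neither Gronwall's lemma nor a distinction of cases is needed. The same inequality yields their rigidity theorem and their planar pointwise estimate. The hypotheses and the ranges of exponents are the original ones, and all the constants are improved.
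\end{abstract}

\section{Introduction}

Fix $n\ge2$, a number $\beta>0$, a bounded open set $\Omega\subset\R^n$ with Lipschitz boundary, and a datum $f\in L^2(\Omega)$ with $f\ge0$, $f\not\equiv0$. These assumptions are in force in the whole paper. We compare the weak solution $u$ of
\begin{equation}\label{pb}
\begin{cases}
-\Delta u=f&\text{in }\Omega,\\
\partial_\nu u+\beta u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with the weak solution $v$ of
\begin{equation}\label{pbsym}
\begin{cases}
-\Delta v=f^\sharp&\text{in }\Omega^\sharp,\\
\partial_\nu v+\beta v=0&\text{on }\partial\Omega^\sharp.
\end{cases}
\end{equation}
Here $\Omega^\sharp=B_R(0)$ has measure $|\Omega|$, and $f^\sharp$ denotes the Schwarz rearrangement. The function $v$ is radial, and its minimum is its boundary value
\[
v_m=\frac{\norm f_1}{\beta P(\Omega^\sharp)}=\frac{|\Omega|^{\frac1n-1}\norm f_1}{\beta n\omega_n^{1/n}},
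\]
where $P$ is the perimeter and $\omega_n=|B_1(0)|$.

Under Dirichlet conditions, Talenti \cite{Tal} showed that $u^\sharp\le v$. The Robin problem was treated by Alvino, Nitsch and Trombetti \cite{ANT}, who obtained this pointwise bound for $n=2$, $f\equiv1$, and in general the inequalities
\begin{align}
\norm u_{L^{k,1}(\Omega)}&\le\norm v_{L^{k,1}(\Omega^\sharp)},&&0<k\le\frac n{2n-2},\label{ant1}\\
\norm u_{L^{2k,2}(\Omega)}&\le\norm v_{L^{2k,2}(\Omega^\sharp)},&&0<k\le\frac n{3n-4}.\label{ant2}
\end{align}
Their method has been carried over to the $p$-Laplacian in \cite{AGM} and to anisotropic operators in \cite{San}.

The equality cases were identified in \cite{ALT} for the Dirichlet problem, in \cite{MP} for \eqref{ant2}, and by Amato, Barbato, Cito, Masiello and Paoli \cite{ABCMP} for \eqref{ant1}. This last result is the first of the four theorems of \cite{ABCMP}, all of which we prove again here.

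\begin{theorem}\label{thm:rig}
If equality holds in \eqref{ant1} for some $0<k\le\frac n{2n-2}$, then there is $x_0\in\R^n$ with
\[
\Omega=\Omega^\sharp+x_0,\qquad u(\cdot+x_0)=u^\sharp,\qquad f(\cdot+x_0)=f^\sharp.
\]
\end{theorem}

Rigidity leads to the question of stability. The distance of a set $E$ from the family of balls is measured by the Fraenkel asymmetry
\[
\alpha(E)=\min\left\{\frac{|E\Delta B|}{|E|}: B\text{ a ball},\ |B|=|E|\right\}\in[0,2].
\]
For the Dirichlet problem, a remainder of order $\alpha^3(\Omega)$ was found in \cite{ABMP}, and the sharp order $\alpha^2(\Omega)$ was recently reached, for bounded data, in \cite{ALM}. For the Robin problem, the main result of \cite{ABCMP} consists of the next two theorems. We state them with constants larger than the original ones (see Remark \ref{rem:const}).

\begin{theorem}\label{thm:k1}
For every $0<k\le\frac n{2n-2}$,
\[
\norm v_{L^{k,1}(\Omega^\sharp)}-\norm u_{L^{k,1}(\Omega)}\ge K_1\,\alpha^2(\Omega),
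\qquad K_1=\frac{v_m|\Omega|^{1/k}}{\gamma_n+8},
\]
with $\gamma_n$ as in Theorem \ref{thm:iso}.
\end{theorem}

\begin{theorem}\label{thm:k2}
For every $0<k\le\frac n{3n-4}$,
\[
\norm v^2_{L^{2k,2}(\Omega^\sharp)}-\norm u^2_{L^{2k,2}(\Omega)}\ge K_2\,\alpha^2(\Omega),
\qquad K_2=\frac{v_m^2|\Omega|^{1/k}}{\gamma_n+\frac{8}{\beta R}\left(\frac nk+2\right)}.
\]
\end{theorem}

The fourth theorem of \cite{ABCMP} concerns the planar torsion problem and has a constant independent of $\beta$, which we also improve.

\begin{theorem}\label{thm:pt}
If $n=2$ and $f\equiv1$, then
\[
\norm{v-u^\sharp}_{L^\infty(\Omega^\sharp)}\ge K_3\,\alpha^3(\Omega),
\qquad K_3=\frac{|\Omega|}{12\pi(\gamma_2+8)}.
\]
\end{theorem}

In \cite{ABCMP}, the level set inequality of \cite{ANT} is strengthened by the quantitative isoperimetric inequality, integrated by parts, and solved with Gronwall's lemma. The asymmetry of $\Omega$ is then passed to the level sets below a threshold, by the method of Hansen and Nadirashvili \cite{HN} in the form given by Brasco and De Philippis \cite{BDP}. This requires three cases for each of Theorems \ref{thm:k1} and \ref{thm:k2}, and a second Gronwall argument for the latter. Theorem \ref{thm:pt} has a separate proof, again by cases.

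We start from the same level set inequality, which we prove in full, and replace the subsequent steps by two observations.
\begin{itemize}
\item Integration against the weight $\min\{t,v_m\}$ compares $u$ with $v$ directly, leaving no differential inequality to solve (Proposition \ref{prop:key}). Two remainders appear. One measures the volume missing from the level sets, and the other their asymmetry.
\item If a subset $U$ fills a fraction $\theta$ of $\Omega$, then $\alpha^2(\Omega)\le\theta\alpha^2(U)+4(1-\theta)$, however small $\theta$ is (Lemma \ref{lem:asym}). So the \emph{sum} of the two remainders controls $\alpha^2(\Omega)$ at every level $0<t<v_m$, and no threshold is needed.
\end{itemize}
Both remainders can be recognized in the outcome of the Gronwall argument of \cite{ABCMP}, but the volume term used here is discarded in their proof of Theorem \ref{thm:k1}. The only deep result we quote is the quantitative isoperimetric inequality, whose constant enters the statements. The comparison and rigidity theorems of \cite{Tal,ANT,ALT} are not used.

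Section \ref{sec:pre} contains the preliminaries, including the two observations above. The theorems are proved in Section \ref{sec:main}. Section \ref{sec:end} discusses the Saint-Venant inequality and the questions that remain.

\section{Notation and Preliminaries}\label{sec:pre}

Let $L=|\Omega|^{1/n}$ and replace $\Omega,u,v,f,\beta$ by $\Omega/L$, $u(L\,\cdot)$, $v(L\,\cdot)$, $L^2f(L\,\cdot)$, $L\beta$. This preserves $\alpha(\Omega)$, $v_m$ and $\beta R$, and divides the measure of each level set by $|\Omega|$. In Theorem \ref{thm:pt} we also divide the solutions and the datum by $L^2=|\Omega|$, to keep $f\equiv1$. All the statements are invariant under these operations, so in Sections \ref{sec:pre} and \ref{sec:main} we assume
\[
|\Omega|=1,\qquad\text{and we set}\qquad P_0=P(\Omega^\sharp)=n\omega_n^{1/n}=\frac nR .
\]

The following theorem is due to Fusco, Maggi and Pratelli \cite{FMP}; an explicit constant is given in \cite{FiMP}.

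\begin{theorem}[Quantitative isoperimetric inequality]\label{thm:iso}
There is $\gamma_n>0$ such that every measurable $E\subset\R^n$ with $0<|E|<\infty$ satisfies
\[
P(E)\ge n\omega_n^{1/n}|E|^{1-\frac1n}\left(1+\frac{\alpha^2(E)}{\gamma_n}\right).
\]
\end{theorem}

We set $\alpha(E)=0$ when $|E|=0$. The next lemma comes from the same triangle inequality as the propagation lemma \cite[Lemma 2.8]{BDP}. The point is to read it as a convex combination, which removes the smallness assumption on $|\Omega\setminus U|$.

\begin{lemma}\label{lem:asym}
If $U\subset\Omega$ is measurable and $0\le\theta\le|U|$, then
\begin{equation}\label{asym}
\alpha(\Omega)\le\theta\,\alpha(U)+2(1-\theta)
\qquad\text{and}\qquad
\alpha^2(\Omega)\le\theta\,\alpha^2(U)+4(1-\theta).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $|U|>0$. Let $B$ be an optimal ball for $U$ and let $B'\supset B$ be a ball of measure $1$. Then
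\[
\alpha(\Omega)\le|\Omega\Delta B'|\le|\Omega\setminus U|+|U\Delta B|+|B'\setminus B|=|U|\,\alpha(U)+2(1-|U|).
\]
As $\alpha(U)\le2$, replacing $|U|$ by $\theta$ can only increase the last expression. The second inequality follows from the first by convexity of the square.
\end{proof}

We use the coarea formula in the following form: if $0\le w\in W^{1,1}(\Omega)$, then
\begin{equation}\label{coarea}
\int_\Omega|\nabla w|\,dx+\int_{\partial\Omega}w\,d\Hn=\int_0^\infty P(\{x\in\Omega:w(x)>r\})\,dr .
\end{equation}
Both sides equal the total variation in $\R^n$ of the extension of $w$ by zero; see \cite[Chapter 3]{AFP}.

\subsection{Rearrangements and Lorentz norms}

For $t\ge0$ we write
\[
U_t=\{x\in\Omega:u(x)>t\},\qquad\mu(t)=|U_t|,\qquad\phi(t)=|\{x\in\Omega^\sharp:v(x)>t\}|.
\]
We put $p=1/k$ and normalize the Lorentz norms as in \cite{ABCMP}:
\[
\norm u_{L^{k,1}(\Omega)}=\int_0^\infty\mu^p\,dt,\qquad
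\norm u^2_{L^{2k,2}(\Omega)}=\int_0^\infty t\,\mu^p\,dt,
\]
and likewise for $v$, with $\phi$ in place of $\mu$. The decreasing rearrangement of $f$ is denoted by $f^*$, so that $f^\sharp(x)=f^*(\omega_n|x|^n)$. The Hardy--Littlewood inequality (see \cite{Kes}) gives $\int_Ef\le\int_0^{|E|}f^*$ for every measurable $E\subset\Omega$.

\subsection{The Robin problem and its level sets}

The function $u\in H^1(\Omega)$ is characterized by
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\psi\,dx+\beta\int_{\partial\Omega}u\psi\,d\Hn=\int_\Omega f\psi\,dx\qquad\text{for all }\psi\in H^1(\Omega).
\end{equation}
The choices $\psi=\min\{u,0\}$ and $\psi=1$ show that
\begin{equation}\label{flux}
u\ge0,\qquad\int_{\partial\Omega}u\,d\Hn=\frac{\norm f_1}\beta=v_mP_0 .
\end{equation}
Solving \eqref{pbsym} in polar coordinates, one finds
\begin{equation}\label{v}
v(x)=v_m+\int_{\omega_n|x|^n}^1g(s)\,ds,\qquad\text{where}\quad g(s)=\frac1{P_0^2\,s^{2-2/n}}\int_0^sf^*.
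\end{equation}
In particular $\phi=1$ on $[0,v_m]$. The function $g$ is continuous and positive on $(0,1]$, with $g(1)=\beta v_m/P_0$. Since $f^*$ is nonnegative and nonincreasing, $s\int_0^rf^*\le\int_0^{rs}f^*\le\int_0^rf^*$, that is,
\begin{equation}\label{g}
s^{\frac2n-1}g(r)\le g(rs)\le s^{\frac2n-2}g(r)\qquad\text{for }0<r,s\le1.
\end{equation}

For $t>0$, let $\Gamma_t$ be the part of $\partial\Omega$ where the trace of $u$ exceeds $t$, and set
\[
b(t)=\frac1\beta\int_{\Gamma_t}\frac1u\,d\Hn,\qquad\eps(t)=\frac2{\gamma_n}\,\alpha^2(U_t).
\]
The next lemma goes back to \cite{ANT}, the asymmetry term having been added in \cite{ABCMP}.

\begin{lemma}\label{lem:level}
For almost every $t>0$ such that $\mu(t)>0$,
\begin{equation}\label{level}
1+\eps(t)\le g(\mu(t))\,\big(-\mu'(t)+b(t)\big).
\end{equation}
Moreover,
\begin{equation}\label{moment}
g(1)\int_0^\infty t\,b(t)\,dt=\frac{v_m^2}2 .
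\end{equation}
\end{lemma}

\begin{proof}
The functions $D_j(t)=\int_{U_t}|\nabla u|^j\,dx$, $j=1,2$, are nonincreasing. Insert $(u-t)_+=\int_t^\infty\chi_{\{u>r\}}\,dr$ in \eqref{coarea} and in \eqref{weak}, and differentiate in $t$. For almost every $t$,
\[
-D_1'(t)+\Hn(\Gamma_t)=P(U_t),\qquad -D_2'(t)+\beta\int_{\Gamma_t}u\,d\Hn=\int_{U_t}f\,dx .
\]
The Cauchy--Schwarz inequality, on $U_t\setminus U_{t+\eta}$ with $\eta\downarrow0$ and on $\Gamma_t$, gives
\[
(D_1')^2\le(-\mu')(-D_2'),\qquad\Hn(\Gamma_t)^2\le b(t)\cdot\beta\int_{\Gamma_t}u\,d\Hn .
\]
Hence, by the Cauchy--Schwarz inequality in $\R^2$ and the Hardy--Littlewood inequality,
\[
P(U_t)^2\le(-\mu'+b)\int_{U_t}f\,dx\le(-\mu'+b)\int_0^{\mu}f^*.
\]
By Theorem \ref{thm:iso}, $P(U_t)^2\ge P_0^2\mu^{2-2/n}(1+\eps)$, and \eqref{level} follows. Finally, Fubini's theorem and \eqref{flux} give
\[
\int_0^\infty t\,b(t)\,dt=\frac1{2\beta}\int_{\partial\Omega}u\,d\Hn=\frac{v_mP_0}{2\beta}=\frac{v_m^2}{2g(1)}.\qedhere
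\]
\end{proof}

\begin{definition}\label{def:adm}
A continuous function $h:[0,1]\to[0,\infty)$ with $h(0)=0$ is \emph{admissible} if $hg\le h(1)g(1)$ on $(0,1]$. We then write $H(s)=\int_0^sh(r)g(r)\,dr$.
\end{definition}

By \eqref{g} with $r=1$, the condition $hg\le h(1)g(1)$ holds as soon as
\begin{equation}\label{suff}
h(s)\le s^{2-\frac2n}\,h(1)\qquad\text{for }0\le s\le1.
\end{equation}
Also, by \eqref{v}, the change of variable $r=v_m+\int_s^1g$, whose inverse is $s=\phi(r)$, shows that
\begin{equation}\label{Hphi}
H(\phi(t))=\int_{\max\{t,v_m\}}^\infty h(\phi(r))\,dr\qquad\text{for }t\ge0.
\end{equation}
All four theorems will be deduced from the following proposition.

\begin{proposition}\label{prop:key}
Let $h$ be admissible. For every $0<\tau\le\infty$,
\begin{equation}\label{weighted}
\int_0^\infty\min\{t,\tau\}\,h(\mu)(1+\eps)\,dt\le\int_0^\tau H(\mu)\,dt+\frac{v_m^2}2\,h(1).
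\end{equation}
Moreover, $h(\mu)$ and $h(\phi)$ are integrable on $(0,\infty)$, and
\begin{equation}\label{key}
v_m\int_0^\infty\big(h(\phi)-h(\mu)\big)\,dt\ge\int_0^{v_m}(v_m-t)\big(h(1)-h(\mu)\big)\,dt+\int_0^\infty\min\{t,v_m\}\,h(\mu)\,\eps\,dt .
\end{equation}
\end{proposition}

\begin{proof}
The function $H\circ\mu$ is nonnegative and nonincreasing. Thus $w=-(H\circ\mu)'$ satisfies $w\ge0$ and $\int_r^\infty w\le H(\mu(r))$; no absolute continuity is needed for this. Multiplying \eqref{level} by $h(\mu)$, we get
\[
h(\mu)(1+\eps)\le w+h(1)g(1)\,b\qquad\text{a.e. in }(0,\infty),
\]
the inequality being trivial where $\mu=0$. Integrate it against $\min\{t,\tau\}$. The term $w$ contributes $\int_0^\tau\int_r^\infty w(t)\,dt\,dr\le\int_0^\tau H(\mu)\,dr$. The other term contributes at most $h(1)v_m^2/2$, by \eqref{moment}. This proves \eqref{weighted}.

Now take $\tau=v_m$. By \eqref{Hphi}, $H(\mu)\le H(1)=\int_{v_m}^\infty h(\phi)\,dt$, which is finite. Since $\phi=1$ on $[0,v_m]$, \eqref{weighted} gives
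\[
\int_0^\infty\min\{t,v_m\}\,h(\mu)(1+\eps)\,dt\le\int_0^\infty\min\{t,v_m\}\,h(\phi)\,dt<\infty .
\]
Writing $v_m=(v_m-t)_++\min\{t,v_m\}$ on the left of \eqref{key}, we conclude.
\end{proof}

\section{Main results}\label{sec:main}

The three subsections below are independent of each other.

\subsection{The equality case}

Equality forces the first remainder in \eqref{key} to vanish, and this reduces the problem to a Dirichlet problem on a ball. There we use the standard duality with the torsion function, as is done for instance in \cite{ALM}.

\begin{proof}[Proof of Theorem \ref{thm:rig}]
The function $h(s)=s^p$ satisfies \eqref{suff}, and the left side of \eqref{key} is zero. Hence $\mu=1$ on $(0,v_m)$, so $u\ge v_m$ in $\Omega$ and on $\partial\Omega$. By \eqref{flux},
\[
v_mP(\Omega)\le\int_{\partial\Omega}u\,d\Hn=v_mP_0 .
\]
Theorem \ref{thm:iso} now shows that the Lipschitz set $\Omega$ is a ball and that $u=v_m$ on $\partial\Omega$. After a translation, $\Omega=\Omega^\sharp$.

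For $t>v_m$ we have $b(t)=0$. By \eqref{level}, the nondecreasing function $t\mapsto\int_{\mu(t)}^1g$ has derivative at least $1$ at almost every $t>v_m$ with $\mu(t)>0$. At such levels, therefore, $t\le v_m+\int_{\mu(t)}^1g$, which by \eqref{v} means $\mu(t)\le\phi(t)$. At the other levels $\mu\le\phi$ is obvious. The equality of the norms then gives $\mu=\phi$ a.e., and so $\int_\Omega u=\int_\Omega v$.

Let $\zeta(x)=(R^2-|x|^2)/(2n)$, so that $-\Delta\zeta=1$. As $\zeta$, $u-v_m$ and $v-v_m$ belong to $H_0^1(\Omega)$,
\[
\int_\Omega f\zeta\,dx=\int_\Omega(u-v_m)\,dx=\int_\Omega(v-v_m)\,dx=\int_\Omega f^\sharp\zeta\,dx .
\]
Since $\zeta$ is strictly decreasing in $|x|$, we have $\int_{\{f>s\}}\zeta\le\int_{\{f^\sharp>s\}}\zeta$ for all $s>0$, with equality only if the two sets agree up to a null set. Integration in $s$ shows that equality holds for almost every $s$. Thus $f=f^\sharp$, and by uniqueness $u=v=u^\sharp$.
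\end{proof}

\subsection{Stability in Lorentz norms}

Both Lorentz gaps will be bounded from below by the quantity
\[
\mathcal R_p(A)=\int_0^{v_m}\Big[A(v_m-t)(1-\mu^p)+t\,\mu^p\eps\Big]\,dt,
\]
for a suitable $A>0$.

\begin{lemma}\label{lem:R}
If $p\ge1$ and $A>0$, then $\displaystyle\mathcal R_p(A)\ge\frac{v_m^2}{\gamma_n+8/A}\,\alpha^2(\Omega)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:asym} with $U=U_t$ and $\theta=\mu^p\le\mu$. The integrand equals
\[
\frac{A(v_m-t)}4\cdot4(1-\theta)+\frac{2t}{\gamma_n}\cdot\theta\,\alpha^2(U_t)\ \ge\ \min\left\{\frac{A(v_m-t)}4,\frac{2t}{\gamma_n}\right\}\alpha^2(\Omega).
\]
The region under the graph of this minimum is a triangle with base $v_m$ and height $2v_m/(\gamma_n+8/A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k1}]
Here $p\ge2-\frac2n\ge1$, so $h(s)=s^p$ is admissible by \eqref{suff}. By \eqref{key} and Lemma \ref{lem:R},
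\[
\int_0^\infty(\phi^p-\mu^p)\,dt\ge\frac{\mathcal R_p(1)}{v_m}\ge\frac{v_m}{\gamma_n+8}\,\alpha^2(\Omega).\qedhere
\]
\end{proof}

For the second norm we pass, as in \cite{ANT}, to a primitive of $s^pg(s)$. Proposition \ref{prop:key} applies to this function too.

\begin{proof}[Proof of Theorem \ref{thm:k2}]
Now $p\ge3-\frac4n\ge2-\frac2n$, so $s^p$ is again admissible. Let $G(s)=\int_0^sr^pg(r)\,dr$ and $A=\beta R/(np+2)$. The two bounds in \eqref{g}, together with $g(1)=\beta Rv_m/n$, give
\begin{gather}
G(s)=s^{p+1}\int_0^1r^pg(rs)\,dr\le s^{p-1+\frac2n}G(1)\le s^{2-\frac2n}G(1),\label{G1}\\
G(1)-G(s)\ge g(1)\int_s^1r^{p-1+\frac2n}\,dr=Av_m\big(1-s^{p+\frac2n}\big)\ge Av_m(1-s^p).\label{G2}
\end{gather}
Take $h(s)=s^p$, so that $H=G$. From \eqref{weighted} with $\tau=\infty$, and from \eqref{Hphi} integrated in $t$, we obtain
\[
\int_0^\infty t\,\mu^p(1+\eps)\,dt\le\int_0^\infty G(\mu)\,dt+\frac{v_m^2}2,
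\qquad
\int_0^\infty t\,\phi^p\,dt=\int_0^\infty G(\phi)\,dt+\frac{v_m^2}2 .
\]
By \eqref{G1}, $G$ is admissible, so these integrals are finite. We subtract, apply \eqref{key} to $G$ without its last term, and use \eqref{G2}:
\[
\int_0^\infty t\,(\phi^p-\mu^p)\,dt\ge\int_0^\infty\big(G(\phi)-G(\mu)\big)\,dt+\int_0^\infty t\,\mu^p\eps\,dt\ge\mathcal R_p(A).
\]
By Lemma \ref{lem:R}, $\mathcal R_p(A)\ge K_2\,\alpha^2(\Omega)$.
\end{proof}

\begin{remark}\label{rem:one}
For $f\equiv1$ we also recover the wider range $0<k\le\frac n{n-2}$ (all $k>0$ if $n=2$) indicated in \cite{ABCMP}. Indeed, in this case $g(s)=g(1)s^{2/n-1}$, so $s^p$ and $G(s)=G(1)s^{p+2/n}$ are admissible for every positive $p\ge1-\frac2n$. If $p<1$, the inequalities $1-\mu^p\ge p(1-\mu)$ and $\mu^p\ge p\mu$ give $\mathcal R_p(A)\ge p\,\mathcal R_1(A)$. Hence Theorems \ref{thm:k1} and \ref{thm:k2} hold in this range, with the constants multiplied by $\min\{1,1/k\}$.
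\end{remark}

\subsection{Stability of the pointwise comparison}

To obtain a constant independent of $\beta$, we use the levels $t>v_m$ in \eqref{key}.

\begin{proof}[Proof of Theorem \ref{thm:pt}]
Let $\delta=\norm{v-u^\sharp}_{L^\infty(\Omega^\sharp)}$. Here $g\equiv1/(4\pi)$, and $u^\sharp\ge v-\delta$ gives
\[
\mu(v_m+r)\ge\phi(v_m+r+\delta)\ge1-4\pi(r+\delta)\qquad\text{for }r>0.
\]
At the level $t=v_m+r$, the first inequality in \eqref{asym} with $\theta=\mu$ then yields
\[
\mu\,\alpha^2(U_t)\ge\big(\mu\,\alpha(U_t)\big)^2\ge\big(\alpha(\Omega)-8\pi(r+\delta)\big)_+^2 .
\]
By \eqref{key} with $h(s)=s$,
\[
\delta\ge\int_{\Omega^\sharp}(v-u^\sharp)\,dx=\int_0^\infty(\phi-\mu)\,dt\ge\int_{v_m}^\infty\mu\,\eps\,dt\ge\frac{\big(\alpha(\Omega)-8\pi\delta\big)_+^3}{12\pi\gamma_2}.
\]
The function $s\mapsto s_+^3$ is $12$-Lipschitz on $(-\infty,2]$, so
\[
\alpha^3(\Omega)\le\big(\alpha(\Omega)-8\pi\delta\big)_+^3+96\pi\delta\le12\pi(\gamma_2+8)\,\delta.\qedhere
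\]
\end{proof}

\section{Conclusions and Open Problems}\label{sec:end}

We return to sets of arbitrary measure, and first check that the theorems above contain those of \cite{ABCMP}.

\begin{remark}\label{rem:const}
With $q=\frac1k+\frac2n$, the constants of \cite[Theorems 1.2--1.4]{ABCMP} are, in our notation,
\begin{gather*}
C_1=v_m|\Omega|^{\frac1k}\min\left\{\frac1{2^{\frac1k+5}\gamma_n},\frac{\beta R}{2^{q+3}n}\right\},\qquad
C_2=v_m^2|\Omega|^{\frac1k}\min\left\{\frac1{2^{\frac1k+5}\gamma_n},\frac{\beta R}{2^{q+5}n}\right\},\\
C_3=|\Omega|\min\left\{\frac1{2^7\pi},\frac1{2^8\pi\gamma_2}\right\}.
\end{gather*}
The union of two distant equal balls has asymmetry $1$, so Theorem \ref{thm:iso} forces $1+1/\gamma_n\le2^{1/n}$. In particular $\gamma_n\ge1$ and $\gamma_n+8\le9\gamma_n$, whence $K_1>C_1$ and $K_3>C_3$. Since $q\le2^q$, the denominator of $K_2$ satisfies
\[
\gamma_n+\frac{8qn}{\beta R}\le\max\left\{2\gamma_n,\frac{2^{q+4}n}{\beta R}\right\},
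\]
and so $K_2>C_2$.
\end{remark}

\subsection{The quantitative Saint-Venant and Bossel--Daners inequalities}

The Robin torsional rigidity is $T_\beta(\Omega)=\int_\Omega u\,dx$, where $u$ solves \eqref{pb} with $f\equiv1$. Its quadratic stability was first proved by Bucur, Giacomini and Nahon \cite{BGN}, and was deduced from the comparison principle in \cite{ABCMP}. That deduction now gives the following constant.

\begin{corollary}\label{cor:sv}
In every dimension $n\ge2$,
\[
T_\beta(\Omega^\sharp)-T_\beta(\Omega)\ge\frac{|\Omega|^2}{\beta P(\Omega^\sharp)}\,\frac{\alpha^2(\Omega)}{\gamma_n+8}.
\]
\end{corollary}

\begin{proof}
Take $k=1$ in Remark \ref{rem:one}, and note that $v_m=|\Omega|/(\beta P(\Omega^\sharp))$.
\end{proof}

By \eqref{weak} with $\psi=u$ and $\psi=1$, we have $T_\beta(\Omega)\ge\beta\int_{\partial\Omega}u^2\,d\Hn\ge|\Omega|^2/(\beta P(\Omega))$. By \eqref{v}, $\beta T_\beta(\Omega^\sharp)\to|\Omega|^2/P(\Omega^\sharp)$ as $\beta\to0$. In this limit the corollary gives
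\[
1-\frac{P(\Omega^\sharp)}{P(\Omega)}\ge\frac{\alpha^2(\Omega)}{\gamma_n+8}.
\]
It thus returns Theorem \ref{thm:iso} for Lipschitz sets, with $\gamma_n+8$ in place of $\gamma_n$.

In the plane, the quantitative Bossel--Daners inequality of \cite{BFNT} is derived in \cite[Section 4]{ABCMP} from the case $k=1$ of Theorem \ref{thm:k2}. Since $K_2>C_2$, that derivation applies unchanged.

\subsection{Open problems}

Two questions raised in \cite{ABMCP} are not settled by the present argument.
\begin{itemize}
\item Do the Lorentz gaps also control the distance of $u$ and $f$ from translates of their rearrangements? For Dirichlet conditions see \cite{ABMP,ALM}.
\item Does Theorem \ref{thm:pt} hold with $\alpha^2(\Omega)$ and a constant independent of $\beta$? Theorem \ref{thm:k1} with $k=1$ gives the exponent $2$, but with the constant $v_m/(\gamma_2+8)$, which vanishes as $\beta\to\infty$.
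\end{itemize}

\end{document}
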